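\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\gamma}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Tautness and twisted homology without virtual fibering]
{Tautness and twisted homology\\ without virtual fibering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl and Kim characterized the tautness of a balanced sutured manifold
$(M,\g)$ by the vanishing of a twisted homology group of $(M,R_-)$. We give a
short proof of their theorem. Given Gabai's hierarchies and the virtual RFRS
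property of $\pi_1(M)$, the hard direction reduces to counting cells in cyclic
covers and estimating the rank of one matrix.
\end{abstract}

\maketitle

%=====================================
\section{Introduction}

A sutured manifold $(M,\g)$ is a $3$-manifold whose boundary is divided by a
family $\g$ of annuli into two oriented surfaces $R_-$ and $R_+$; details are
given in Section~\ref{sec:sutured}. It is called \emph{balanced} when these two
surfaces have the same Euler characteristic.

The \emph{complexity} $\chi_-(S)$ of a compact surface $S$ is the sum of $-\chi$
over the components of negative Euler characteristic. One calls $(M,\g)$
\emph{taut} when $M$ is irreducible and every properly embedded oriented surface
$T$ in the class $[R_-]=[R_+]\in H_2(M,\g;\Z)$ satisfies
$\chi_-(T)\geq\chi_-(R_\pm)$. Our purpose is to give a simpler proof of the
following result \cite[Theorem~1.1]{FK13}.

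\begin{theorem}[Friedl--Kim]\label{thm:main}
Suppose that $(M,\g)$ is a balanced sutured manifold, and that $M$ is
irreducible and is neither $S^1\times D^2$ nor $D^3$. Then $(M,\g)$ is taut if
and only if there is a unitary representation $\alpha\colon\pi_1(M)\to U(k)$
with $H_1^\alpha(M,R_-;\C^k)=0$.
\end{theorem}

The hard direction is `only if'. Friedl and Kim double $M$, use taut foliations
to control the Thurston norm of the double and tautness in finite covers, and
apply Agol's virtual fibering criterion \cite{Ag08} to obtain a quasi-fibered
class in a finite cover. A theorem of Friedl and Vidussi \cite{FV15} then gives
twisted Alexander polynomials of the largest possible degree, and this
information is finally carried back from the double to $M$.

We take none of these steps. Our argument has two parts, in which $d$ and $m$
denote degrees of covers.
\begin{enumerate}
\item Suppose that a decomposition of $(M,\g)$ along a surface yields an
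$\ell^2$-acyclic pair. The dual $m$-fold cyclic cover of $(M,R_-)$ is built from
copies of this pair and a bounded number of further cells. Since $\ell^2$-Betti
numbers are multiplied by $m$, those of $(M,R_-)$ vanish. Induction along a
hierarchy shows that this holds whenever $(M,\g)$ is taut.
\item It follows that, far enough along an RFRS tower, the total Betti number of
the covering pair is less than $d$. On the other hand, the total Betti number
twisted by a generic character of the cover is either zero or at least $d$,
because a certain group ring has no zero divisors. Generic twisting does not
increase Betti numbers, so it is zero.
\end{enumerate}
Beyond textbook material we quote two theorems: the existence of sutured
hierarchies, and the virtual RFRS property of $\pi_1(M)$. The second is deep, and
we do not remove the dependence on it. Both are already needed in \cite{FK13},
the first through the construction of taut foliations and the second as the
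hypothesis of Agol's criterion.

The conclusion of (1) is due to Herrmann \cite{He23}. He derives it from virtual
fibering, and uses an infinite cyclic cover to treat a single decomposition which
yields a product. Taking Herrmann's theorem as input, Duan \cite{Du25} shows that
taut decompositions pick out leading terms of the universal $L^2$-torsion. Our
cell count adapts L\"uck's argument for mapping tori \cite{Lu94a}, and the
induction resembles the one of Juh\'asz for sutured Floer homology \cite{Ju08}.
Part (2) combines Kazhdan's inequality, which is the easy half of L\"uck
approximation \cite{Lu94b}, with the known fact that finitely generated RFRS
groups are approximated by virtually abelian poly-$\Z$ groups; see Okun and
Schreve \cite{OS24}, and \cite{Ki20,JZ21} for related work on the $\ell^2$-theory
of such groups. We prove both ingredients directly. What appears to be new is the
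derivation of (1) from the hierarchy alone, and the resulting route to
Theorem~\ref{thm:main}. Our proof of the `if' direction is a shortened version of
the one by Agol and Dunfield \cite[Section~3]{AD15}.

Section~\ref{sec:def} collects definitions and standard facts. The `if' direction
occupies Section~\ref{sec:if}, and the `only if' direction
Section~\ref{sec:onlyif}.

\subsection*{Conventions and notations}
Manifolds are compact and oriented. Sutured manifolds are connected, except for
those which take part in a decomposition. Representations are non-zero. A
subspace is \emph{$\pi_1$-injective} if each of its components is.

%=====================================
\section{Definitions}\label{sec:def}

\subsection{Sutured manifolds}\label{sec:sutured}

We use the conventions of \cite{FK13}. Thus $\partial M$ is non-empty and equals
$-R_-\cup\g\cup R_+$, where $\g=s\times[-1,1]$ for a closed oriented $1$-manifold
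$s$, the surfaces $R_-$ and $R_+$ are disjoint, and
$R_\pm\cap\g=\partial R_\pm=s\times\{\pm1\}$ as oriented curves. A \emph{product}
is a sutured manifold $(R\times[-1,1],\partial R\times[-1,1])$ with
$R_\pm=R\times\{\pm 1\}$.

Gabai \cite{Ga83} includes incompressibility in the definition of tautness. The
following standard observation shows that this makes no difference for
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:incompressible}
If $(M,\g)$ is taut and $M$ is neither $S^1\times D^2$ nor $D^3$, then $R_-$ and
$R_+$ are $\pi_1$-injective in $M$.
\end{lemma}

\begin{proof}
Otherwise the loop theorem gives an essential simple closed curve $c$ in
$R_-\cup R_+$ which bounds a disk in $M$. Compressing a component of negative
Euler characteristic lowers $\chi_-$ and preserves the homology class, so no such
component is compressible. Hence $c$ lies in the union of $\g$ with the annulus
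and torus components of $R_\pm$. The component $U$ of this union which contains
$c$ is a torus or an annulus, and $c$ is essential in $U$.

If $U$ is a torus, then $M=S^1\times D^2$ by irreducibility. If $U$ is an
annulus, then both curves of $\partial U$ bound disks in $M$. The components of
$R_\pm$ adjacent to $U$ therefore cannot have negative Euler characteristic, so
they are disks. Then $\partial M$ contains a sphere, and $M=D^3$.
\end{proof}

\subsection{Sutured decompositions}\label{sec:decomp}

Let $S$ be a connected decomposing surface in $(M,\g)$, in the sense of
\cite[Definition~3.1]{Ga83} and \cite[Correction~0.3]{Ga87}. In particular $S$ is
properly embedded, oriented and transverse to $\partial R_\pm$, and no component
of $\partial S$ bounds a disk in $R_\pm$. The \emph{decomposition}
$(M,\g)\rightsquigarrow(M',\g')$ along $S$ is defined as follows. Let $M'$ be $M$
cut open along $S$. Its boundary contains two copies $S_+$ and $S_-$ of $S$, on
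which the normal of $S$ points outwards and inwards respectively. Put
\[ Y_\pm=(R_\pm\cap M')\cup S_\pm. \]
Then $\g'$ is the union of $\g\cap M'$ with thin neighborhoods of $S_+\cap R_-$
and $S_-\cap R_+$, and $R'_\pm$ is $Y_\pm$ with the interior of $\g'$ removed.
Only a collar along part of $\partial Y_\pm$ is removed, so $R'_\pm$ is a
deformation retract of $Y_\pm$.

\begin{lemma}\label{lem:injective}
If $R'_-$ and $R'_+$ are $\pi_1$-injective in $M'$, then $M'$ is
$\pi_1$-injective in $M$.
\end{lemma}

\begin{proof}
The connected subsurface $S_\pm\subset Y_\pm$ is $\pi_1$-injective unless one of
its boundary circles bounds a complementary disk in $Y_\pm$. Such a disk would
lie in $R_\pm$, which is excluded. So $S_-$ and $S_+$ are $\pi_1$-injective in
$M'$. The fundamental group of the component of $M$ containing $S$ is thus an
amalgamated product or an HNN extension over $\pi_1(S)$, and its vertex groups
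inject.
\end{proof}

\subsection{Twisted homology groups}\label{sec:twisted}

Let $X$ be a finite connected CW-complex with fundamental group $G$, and let
$Z\subset Y\subset X$ be subcomplexes with preimages
$\widetilde Z\subset\widetilde Y$ in the universal cover of $X$. We regard
$C_*(\widetilde Y,\widetilde Z)$ as a complex of free right $\Z[G]$-modules. For
a representation $\alpha$ of $G$ on a vector space $V$ of finite dimension $k$ we
put
\[ H_*(Y,Z;V)=H_*^\alpha(Y,Z;V)
   =H_*\bigl(C_*(\widetilde Y,\widetilde Z)\otimes_{\Z[G]}V\bigr). \]
These groups satisfy excision and fit into the usual long exact sequences. The
alternating sum of their dimensions is $k(\chi(Y)-\chi(Z))$, and $H_0(Y,Z;V)=0$
if every component of $Y$ meets $Z$.

If $N\subset X$ is a $3$-manifold and $\partial N$ is the union of two surfaces
$P$ and $Q$ which meet in their common boundary, then Poincar\'e--Lefschetz
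duality gives
\begin{equation}\label{eq:duality}
H_j(N,P;V)\cong H_{3-j}(N,Q;V^*)^*,
\end{equation}
where $V^*$ is the dual representation. In particular $H_3(N,P;V)=0$ if every
component of $N$ meets $Q$.

\subsection{$\ell^2$-Betti numbers}\label{sec:l2}

With the same notation, the \emph{reduced $\ell^2$-homology} of $(Y,Z)$ is
$\ker\partial/\overline{\im\partial}$, formed in
$C_*(\widetilde Y,\widetilde Z)\otimes_{\Z[G]}\ell^2(G)$. We write $\beta_X(Y,Z)$
for its von Neumann dimension, summed over all degrees. For disconnected $X$ we
also sum over the components of $X$. We abbreviate $\beta(X,Z)=\beta_X(X,Z)$.

Only the following formal properties are needed; see \cite[Chapter~1]{Lu02}, in
particular Theorems~1.12, 1.21 and~1.35.
\begin{enumerate}
\item[(a)] $\beta(X,Z)$ is a homotopy invariant of the pair. It is zero exactly
when the reduced $\ell^2$-homology is zero.
\item[(b)] If $p\colon\widehat X\to X$ is an $m$-fold cover, connected or not,
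then $\beta(\widehat X,p^{-1}(Z))=m\,\beta(X,Z)$.
\item[(c)] $\beta_X(Y,Z)$ lies between $0$ and the number of cells in $Y\sm Z$.
\item[(d)] $\beta_X(W,Z)\leq\beta_X(W,Y)+\beta_X(Y,Z)$ for subcomplexes
$Z\subset Y\subset W$.
\item[(e)] If $N\subset X$ is a $\pi_1$-injective subcomplex, then
$\beta_X(Z\cup N,Z)=\beta(N,Z\cap N)$.
\end{enumerate}
Here (d) comes from the weakly exact sequence of a triple, and (e) is excision
together with the invariance of von Neumann dimension under induction.

%=====================================
\section{Proof of the `if' direction of Theorem \ref{thm:main}}\label{sec:if}

This direction does not require the representation to be unitary.

\begin{theorem}\label{thm:if}
Let $(M,\g)$ be balanced, with $M$ irreducible and $M\neq D^3$. If
$H_1(M,R_-;V)=0$ for a finite-dimensional representation $V$ of $\pi_1(M)$ over
some field, then $(M,\g)$ is taut.
\end{theorem}

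\begin{proof}
No component of $\partial M$ is a sphere, and
\begin{equation}\label{eq:chi}
\chi(M)=\tfrac12\chi(\partial M)=\chi(R_-)=\chi(R_+).
\end{equation}
If $R_-$ or $R_+$ is empty, then $\g=\emptyset$ and $\partial M$ consists of
tori, so $(M,\g)$ is taut. Assume that both are non-empty. Then $H_j(M,R_-;V)$
vanishes for $j=0,1,3$, and by \eqref{eq:chi} also for $j=2$. Setting $V_-=V$ and
$V_+=V^*$, we obtain from \eqref{eq:duality} that
\begin{equation}\label{eq:acyclic}
H_*(M,R_-;V_-)=H_*(M,R_+;V_+)=0.
\end{equation}
From here on the two signs play symmetric roles.

\begin{claim}
We have $\chi_-(R_\pm)=-\chi(M)$.
\end{claim}

By \eqref{eq:chi} it suffices to rule out disk components. If $R_-$ has one, then
by \eqref{eq:acyclic} the quotient map from $V_-$ to the coinvariants
$H_0(M;V_-)$ is injective. So $V_-$ is a trivial representation, and
\eqref{eq:acyclic} forces $R_-$ to be connected, that is, a disk. Then
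$\chi(R_+)=1$, so $R_+$ has a disk component and is a disk for the same reason.
This makes $\partial M$ a sphere, a contradiction which proves the claim.

Now let $T$ be a properly embedded oriented surface representing
$[R_-]\in H_2(M,\g;\Z)$, pushed off $R_\pm$. Every path from $R_-$ to $R_+$ has
intersection number $\pm1$ with this class, and therefore meets $T$. Let $S$ be a
minimal union of components of $T$ which meets all such paths.

By minimality, for each component $S_0$ of $S$ some path from $R_-$ to $R_+$
meets $S$ only in $S_0$. Hence one side of $S_0$ is joined to $R_-$ in $M\sm S$,
and the other side is joined to $R_+$. It follows that $M=M_-\cup M_+$ with
$M_-\cap M_+=S$, where $R_\pm\subset M_\pm$ and every component of $M_\pm$ meets
$R_\pm$.

\begin{claim}
We have $\chi(M_\pm)\leq\chi(R_\pm)$.
\end{claim}

The sequence of the triple $(M,M_-,R_-)$ and excision give an exact sequence
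\[ H_3(M_+,S;V_-)\to H_2(M_-,R_-;V_-)\to H_2(M,R_-;V_-). \]
The first term is zero because every component of $M_+$ meets $R_+$, and the last
is zero by \eqref{eq:acyclic}. Also $H_0(M_-,R_-;V_-)=0$. Thus the twisted
homology of $(M_-,R_-)$ lies in odd degrees, and $\chi(M_-)-\chi(R_-)\leq0$. The
claim follows by symmetry.

The second claim and \eqref{eq:chi} give
$\chi(S)=\chi(M_-)+\chi(M_+)-\chi(M)\leq\chi(M)$. Together with the first claim
this yields
\[ \chi_-(T)\geq\chi_-(S)\geq-\chi(S)\geq-\chi(M)=\chi_-(R_\pm).\qedhere \]
\end{proof}

%=====================================
\section{Proof of the `only if' direction of Theorem \ref{thm:main}}
\label{sec:onlyif}

As in \cite{FK13}, the proof gives somewhat more than Theorem~\ref{thm:main}
requires.

\begin{theorem}\label{thm:onlyif}
If $(M,\g)$ is taut and $M$ is neither $S^1\times D^2$ nor $D^3$, then $\pi_1(M)$
has a finite-dimensional unitary representation $V$ with finite image for which
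$H_*(M,R_-;V)$ and $H_*(M,R_+;V)$ vanish.
\end{theorem}

\subsection{The results of Gabai and of Agol, Liu, Przytycki and Wise}

We begin by stating the two theorems that we quote. The first is
\cite[Theorem~4.2]{Ga83}.

\begin{theorem}[Gabai]\label{thm:gabai}
Let $(M,\g)$ be a taut sutured manifold in which $R_\pm$ are $\pi_1$-injective.
Then there is a sequence of decompositions along connected surfaces
\[ (M,\g)=(M_0,\g_0)\rightsquigarrow(M_1,\g_1)\rightsquigarrow\dots
   \rightsquigarrow(M_n,\g_n) \]
such that $(M_n,\g_n)$ is a product and every $(M_j,\g_j)$ is taut with
$\pi_1$-injective $R_\pm(\g_j)$.
\end{theorem}

Gabai phrases minimality in terms of $R_-\cup R_+$, which is equivalent to our
formulation because the Thurston norm is homogeneous \cite{Th86}. The condition
on the intermediate stages is tautness in his sense, and it is maintained at
every step of his construction.

For a group $H$ let $K(H)$ be the kernel of $H\to H_1(H;\Q)$. Following
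\cite{Ag08}, a group $G$ is \emph{RFRS} if it has normal subgroups of finite
index $G=G_0\supset G_1\supset\cdots$ with
\[ \textstyle\bigcap_i G_i=\{1\}\qquad\text{and}\qquad
   K(G_i)\subset G_{i+1}\ \text{ for all } i. \]

\begin{theorem}[Agol, Liu, Przytycki--Wise, Wise]\label{thm:rfrs}
The fundamental group of a connected irreducible $3$-manifold with non-empty
boundary has an RFRS subgroup of finite index.
\end{theorem}

These groups are virtually special by \cite{Wi21,Li13,PW14,PW18}, and hence
virtually RFRS by \cite[Theorem~2.2]{Ag08}. A full account can be found in
\cite{AFW15}.

\subsection{Decompositions and cyclic covers}

\begin{lemma}\label{lem:cyclic}
Let $(M,\g)\rightsquigarrow(M',\g')$ be a decomposition along $S$ such that $M'$
is $\pi_1$-injective in $M$. If $\beta(M',R'_-)=0$, then $\beta(M,R_-)=0$.
\end{lemma}

\begin{proof}
Triangulate $M$ so that $R_-$ and $S$ are subcomplexes, and let $c$ be the number
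of cells in the induced triangulation of $M'$. Given $m\geq2$, take copies
$N_1,\dots,N_m$ of $M'$ and glue $S_+\subset N_j$ to $S_-\subset N_{j+1}$, with
indices read modulo $m$. The result is an $m$-fold cover $\widehat M$ of $M$,
possibly disconnected, in which each $N_j$ is a $\pi_1$-injective subcomplex. Let
$\widehat R$ be the preimage of $R_-$, let $\Sigma$ be the copy of $S_-$ in
$N_1$, and put
\[ Z_j=\widehat R\cup\Sigma\cup N_1\cup\dots\cup N_j,
   \qquad\text{so that}\qquad
   \widehat R\subset Z_0\subset\dots\subset Z_m=\widehat M. \]
For $1\leq j\leq m-1$, the intersection $N_j\cap Z_{j-1}$ is exactly the copy of
$Y_-=(R_-\cap M')\cup S_-$ in $N_j$. By (e) and (a) of Section~\ref{sec:l2},
\[ \beta_{\widehat M}(Z_j,Z_{j-1})=\beta(M',Y_-)=\beta(M',R'_-)=0. \]
Each of $Z_0\sm\widehat R$ and $Z_m\sm Z_{m-1}$ has at most $c$ cells. So (b),
(d) and (c) give
\[ m\,\beta(M,R_-)=\beta(\widehat M,\widehat R)
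   \leq\beta_{\widehat M}(Z_0,\widehat R)+\beta_{\widehat M}(Z_m,Z_{m-1})
   \leq 2c. \]
Since $m$ is arbitrary, $\beta(M,R_-)=0$.
\end{proof}

\begin{corollary}\label{cor:l2}
If $(M,\g)$ is taut and $M$ is neither $S^1\times D^2$ nor $D^3$, then
$\beta(M,R_-)=0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:incompressible} we can apply Theorem~\ref{thm:gabai}. The
product $M_n$ deformation retracts to $R_-(\g_n)$, so $\beta(M_n,R_-(\g_n))=0$.
Each $M_{j+1}$ is $\pi_1$-injective in $M_j$ by Lemma~\ref{lem:injective}. Now
apply Lemma~\ref{lem:cyclic} to the $n$ decompositions, starting with the last.
\end{proof}

\subsection{Matrices over RFRS groups}

An $n\times n$ matrix $A$ over $\Z[G]$ acts on $V^n$ for every representation
$\alpha$ of $G$ on $V$, and we call this operator $\alpha(A)$. Let $A^*$ be
obtained from $A$ by transposing and replacing each $g\in G$ with $g^{-1}$. If
$\alpha$ is unitary, then $\alpha(A^*)$ is the adjoint of $\alpha(A)$.

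\begin{proposition}\label{prop:matrix}
Let $G$ be a finitely generated RFRS group, and let $A=A^*$ be an $n\times n$
matrix over $\Z[G]$ which acts injectively on $\ell^2(G)^n$. Then $\alpha(A)$ is
invertible for some finite-dimensional unitary representation $\alpha$ of $G$
with finite image.
\end{proposition}

\begin{proof}
Let $G=G_0\supset G_1\supset\cdots$ be as in the definition of RFRS.

\begin{claim}
For some $i$, the regular representation $\rho$ of $G/G_i$ satisfies
\begin{equation}\label{eq:small}
\dim\ker\rho(A)<d,\qquad\text{where } d=[G:G_i].
\end{equation}
\end{claim}

Let $c$ exceed the sum of the absolute values of all coefficients occurring in
$A$, and put $B=I-c^{-2}A^2$. Then $0\leq B\leq I$ in every unitary
representation, and the fixed space of $B$ is the kernel of $A$. Let $\tau_m$ be
the sum of the coefficients of $1\in G$ in the diagonal entries of $B^m$.
Equivalently $\tau_m=\sum_j\langle B^me_j,e_j\rangle$, where $e_1,\dots,e_n$ is
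the standard basis of $\Z[G]^n\subset\ell^2(G)^n$.

By the spectral theorem, the powers of $B$ on $\ell^2(G)^n$ converge strongly to
the projection onto $\ker A=0$. So we can fix $m$ with $\tau_m<1$. Choose $i$
such that $G_i$ contains none of the finitely many non-trivial group elements
which occur in $B^m$. Since $\tr\rho(g)=0$ for $g\notin G_i$, we get
\[ \dim\ker\rho(A)\leq\tr\rho(B^m)=d\,\tau_m<d, \]
as claimed.

We fix this $i$, write $K_j=K(G_j)$, and put $\Gamma=G/K_i$. Note that $K_j$ is
characteristic in $G_j$, hence normal in $G$.

\begin{claim}
The ring $\C[\Gamma]$ has no zero divisors.
\end{claim}

We have $K_{j+1}\subset K_j\subset G_{j+1}$, so $K_j/K_{j+1}$ is a subgroup of
the finitely generated free abelian group $G_{j+1}/K_{j+1}$. The group $G/K_0$ is
also finitely generated free abelian. The series
$G\supset K_0\supset\dots\supset K_i$ thus shows that $\Gamma$ is poly-$\Z$.
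Therefore $\C[\Gamma]$ is an iterated skew Laurent polynomial ring over $\C$, and
the claim follows by looking at leading coefficients.

The subgroup $L=G_i/K_i\cong\Z^r$ has index $d$ in $\Gamma$. A set of coset
representatives is a basis of $\C[\Gamma]$ as a right module over
\[ \Lambda=\C[L]=\C[t_1^{\pm1},\dots,t_r^{\pm1}]. \]
In this basis, left multiplication by $g\in G$ is a $d\times d$ matrix with
exactly one non-zero entry in each row and column, and these entries lie in $L$.
Substituting a point $z\in(S^1)^r$ for $(t_1,\dots,t_r)$ therefore defines a
representation $\alpha_z\colon G\to U(d)$. Its image is finite if the coordinates
of $z$ are roots of unity, and $\alpha_{(1,\dots,1)}=\rho$. In the same way, left
multiplication by $A$ on $\C[\Gamma]^n=\Lambda^{nd}$ is a square matrix $P$ over
$\Lambda$, and $P(z)=\alpha_z(A)$.

Suppose that $\det P=0$. Then $Av=0$ for some non-zero $v\in\C[\Gamma]^n$. By the
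second claim, $x\mapsto vx$ is an injective map of right $\Lambda$-modules from
$\C[\Gamma]=\Lambda^d$ to $\ker P$. So $P$ has rank at most $nd-d$ over the field
of fractions of $\Lambda$. All larger minors of $P$ vanish, and hence
$P(1,\dots,1)=\rho(A)$ also has rank at most $nd-d$. This contradicts
\eqref{eq:small}.

Thus $\det P$ is a non-zero Laurent polynomial. It is non-zero at some point $z$
whose coordinates are roots of unity, and we take $\alpha=\alpha_z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:onlyif}}

By Theorem~\ref{thm:rfrs} there is a connected finite cover $\widehat M\to M$
whose fundamental group $G$ is RFRS. Let $\widehat R$ be the preimage of $R_-$.
By Corollary~\ref{cor:l2} and property (b) we have
$\beta(\widehat M,\widehat R)=0$.

Triangulate $(M,R_-)$. Lifts of cells identify
$\bigoplus_jC_j(\widetilde M,\widetilde R_-)$ with $\Z[G]^n$ for some $n$, and
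the boundary operator with a matrix $D$ over $\Z[G]$ such that $D^2=0$. Put
$A=D+D^*$. In any unitary representation of $G$ the images of $D$ and $D^*$ are
orthogonal, so
\begin{equation}\label{eq:hodge}
\ker A=\ker D\cap\ker D^*=\ker D\cap(\im D)^\perp
\cong\ker D/\overline{\im D}.
\end{equation}
Applied to $\ell^2(G)$, this shows that $A$ is injective on $\ell^2(G)^n$.
Proposition~\ref{prop:matrix} provides a finite-dimensional unitary
representation $W$ of $G$, with finite image, in which $A$ is invertible.
Applying \eqref{eq:hodge} to $W$ gives $H_*(\widehat M,\widehat R;W)=0$.

The induced representation $V=\Z[\pi_1(M)]\otimes_{\Z[G]}W$ is again
finite-dimensional and unitary with finite image. The chain complex of $(M,R_-)$
with coefficients in $V$ is that of $(\widehat M,\widehat R)$ with coefficients
in $W$, so $H_*(M,R_-;V)=0$. Finally, \eqref{eq:duality} gives
$H_*(M,R_+;V^*)=0$. Since $V^*$ is the complex conjugate of $V$, we also have
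$H_*(M,R_+;V)=0$. This proves Theorem~\ref{thm:onlyif}, and together with
Theorem~\ref{thm:if} it proves Theorem~\ref{thm:main}. \qed

\end{document}
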